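\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Essential Dimensions of $A_7$, $A_8$ and $S_n$ in Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Duncan proved that $A_7$ and $S_7$ have essential dimension $4$ in characteristic $0$. We prove that $A_7$ and $A_8$ have essential dimension $3$ over every field of characteristic $2$. More generally, for $n \ge 6$ and over an arbitrary field, the essential dimensions of $A_n$ and $S_n$ are at least $\lfloor (n-1)/2 \rfloor$. In characteristic $2$ this improves on bounds of order $n/3$.
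\end{abstract}

\subsection*{Introduction}

Let $k$ be a field of characteristic $p \ge 0$, let $G$ be a finite group, and let $V$ be a faithful linear representation of $G$ over $k$. The \emph{essential dimension} $\ed_k(G)$ is the least dimension of a faithful $G$-variety $X$ admitting a dominant equivariant rational map $V \dashrightarrow X$. Equivalently, it is the least transcendence degree of a $G$-stable field $k \subseteq L \subseteq k(V)$ on which $G$ acts faithfully. It is independent of $V$, and it does not increase when $G$ is replaced by a subgroup or $k$ by an extension (see \cite{BR} and \cite{BF}).

Duncan \cite{Dun} showed that $\ed_k(A_7)=\ed_k(S_7)=4$ when $p=0$, and deduced lower bounds for $A_n$ and $S_n$. This note concerns what happens when the hypothesis on the characteristic is dropped. We prove the following.

\begin{thm}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
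\item[(a)] For every $n \ge 6$,
\[ \ed_k(S_n) \ge \ed_k(A_n) \ge \left\lfloor \frac{n-1}{2} \right\rfloor . \]
\item[(b)] If $k$ has characteristic $2$, then
\[ \ed_k(A_7)=\ed_k(A_8)=3 \qquad\text{and}\qquad 3 \le \ed_k(S_7) \le \ed_k(S_8) \le 4 . \]
\end{enumerate}
\end{thm}

Thus Duncan's theorem fails in characteristic $2$, and the bound for $A_n$ in (a) is attained for $n=7$ and $n=8$.

The lower bounds of Buhler and Reichstein \cite{BR},
\begin{equation}\label{eqn:BR}
\ed_k(S_n) \ge \lfloor n/2 \rfloor \qquad\text{and}\qquad \ed_k(A_n) \ge 2\lfloor n/4 \rfloor ,
\end{equation}
come from elementary abelian $2$-subgroups and require $p \ne 2$. The main content of (a) is therefore the case $p=2$. There, the earlier bounds known to us come from elements of order $3$ and have the form $n/3+O(1)$; see \cite{Kang}.

Working at one prime at a time cannot improve on $n/3$ in characteristic $2$. The essential dimension of $S_n$ at an odd prime $\ell$ is $\lfloor n/\ell \rfloor$ \cite{MR}, and at the prime $2$ it is only $1$, by a theorem of Reichstein and Vistoli \cite{RV}. Theorem \ref{thm:main} shows that $\ed_k(S_n)$ exceeds all of these numbers by at least $n/6-O(1)$. Even so, the gain comes from $2$-subgroups, which we use as wild inertia groups together with their normalizers.

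In the other direction, $\ed_k(S_n) \le n-3$ for $n \ge 5$ over any field, and equality is expected in characteristic $0$. Edens and Reichstein \cite{ER} showed that in each odd characteristic the inequality is strict for infinitely many $n$; their smallest example has $n=15$. By (b), it is strict for $n=8$ in characteristic $2$.

We fall short of determining $\ed_k(A_7)$ and $\ed_k(S_7)$ over all fields. For $S_7$ in characteristic $2$, and for both groups in odd characteristic, we do not decide between the values $3$ and $4$. Duncan's argument rests on Prokhorov's classification \cite{Pro} of rationally connected $A_7$-threefolds. It does not carry over, since a unirational variety in positive characteristic can be of general type. We claim nothing new in characteristic $0$.

\subsection*{Proof of the main theorem}

The lower bounds follow from the next proposition. When $p=0$, a $p$-group means the trivial group and every integer $m \ge 1$ counts as prime to $p$.

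\begin{prop}\label{prop:step}
Let $k$ be algebraically closed of characteristic $p$. Let $N \ne 1$ be a normal subgroup of a finite group $H$. Suppose that $Q=H/N$ has trivial centre and no non-trivial normal $p$-subgroup, and that either
\begin{enumerate}
\item[(i)] $N$ is a $p$-group, or
\item[(ii)] $H=N \times Q$, where $N$ is cyclic of order prime to $p$.
\end{enumerate}
Then $\ed_k(H) \ge \ed_k(Q)+1$.
\end{prop}

Case (ii) is a form of the central extension theorem of Buhler and Reichstein \cite[Section 5]{BR}; see also \cite{Kang}. We follow their method of restricting an invariant valuation to a compression. The condition on normal $p$-subgroups is used as in the work of Brosnan, Reichstein and Vistoli \cite{BRV}. What matters for us is that in case (i) the subgroup $N$ need not be central or cyclic.

\begin{lem}\label{lem:valuation}
In the situation of Proposition \ref{prop:step}, there are faithful linear representations $V$ of $H$ and $W$ of $Q$, and an $H$-invariant discrete valuation $v$ on $k(V)$, trivial on $k$, whose residue field is $H$-equivariantly isomorphic to $k(W)$.
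\end{lem}

\begin{proof}
In case (ii), take any faithful representation $W$ of $Q$. Let $V=W \times \bbA^1$, where $N$ scales the coordinate $t$ of $\bbA^1$ by a faithful character and $Q$ fixes $t$. The $t$-adic valuation has the required properties.

In case (i), let $M=kH$ be the left regular representation and let $I$ be the augmentation ideal of $kN$. Since $N$ is a $p$-group, $I$ is nilpotent. Since $N$ is normal, the subspaces $M_j=I^jM$ are $H$-stable. The group $N$ acts trivially on $\gr M=\bigoplus_j M_j/M_{j+1}$. The induced action of $Q$ is faithful, because $M_0/M_1=kQ$.

Choose a basis $u_1,\ldots,u_r$ of $M$ and integers $w_i \ge 0$ such that each $M_j$ is spanned by the $u_i$ with $w_i \ge j$. Let $t$ be a further variable, fixed by $H$. Then $k(t,u_1,\ldots,u_r)$ is the function field of the faithful representation $V=(k \oplus M)^*$. Put $x_i=t^{-w_i}u_i$. For $h \in H$ we have $hu_i=\sum_{w_j \ge w_i} c_{ij}u_j$ with $c_{ij} \in k$, and so
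\[ hx_i=\sum_{w_j \ge w_i} c_{ij}\,t^{w_j-w_i}x_j . \]
Hence $H$ preserves the polynomial ring $R=k[t,x_1,\ldots,x_r]$ and its prime ideal $tR$. Modulo $t$, only the terms with $w_j=w_i$ survive, so $R/tR$ is equivariantly the symmetric algebra of $\gr M$. The fraction field of $R$ is $k(V)$. We take $v$ to be the valuation defined by $tR$, and $W=(\gr M)^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $V$, $W$ and $v$ be as in Lemma \ref{lem:valuation}. Choose an $H$-stable field $k \subseteq L \subseteq k(V)$ with a faithful action and with $\trdeg_k L=\ed_k(H)$. Let $L_0 \subseteq k(W)$ be the residue field of $v|_L$.

The group $N$ acts non-trivially on $L$ and trivially on $L_0$. Therefore $v|_L$ is not the trivial valuation; let $\pi \in L$ be a uniformizer for it. Lifts of algebraically independent elements of $L_0$, together with $\pi$, are algebraically independent over $k$. Thus
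\[ \trdeg_k L_0 \le \ed_k(H)-1 . \]
It remains to show that $Q$ acts faithfully on $L_0$, since then $\trdeg_k L_0 \ge \ed_k(Q)$.

Let $J \supseteq N$ be the kernel of the action of $H$ on $L_0$. For $g \in J$, let $\theta(g) \in L_0^\times$ be the residue of $g(\pi)/\pi$. As $J$ acts trivially on $L_0$, the map $\theta$ is a homomorphism and does not depend on $\pi$. Its values are roots of unity, so they lie in $k$. Computing $\theta(g)$ with the uniformizer $h^{-1}(\pi)$ gives
\[ \theta(hgh^{-1})=h(\theta(g))=\theta(g) \qquad\text{for } h \in H,\ g \in J . \]
Consequently $J_1=\ker\theta$ is normal in $H$ and contains $[H,J]$.

We check that $J_1$ is a $p$-group. Suppose $g \in J_1$ has order $m$ prime to $p$. Every $f \in L^\times$ is a unit times a power of $\pi$, so each $g^i(f)/f$ has residue $1$. It follows that
\[ \bigl(f+g(f)+\cdots+g^{m-1}(f)\bigr)/f \]
has residue $m \ne 0$. But the numerator vanishes when $f$ has the form $g(a)-a$. Hence $g(a)=a$ for all $a \in L$, and $g=1$.

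The image of $J_1$ in $Q$ is now a normal $p$-subgroup, so it is trivial. Since $[H,J] \subseteq J_1$, the image of $J$ in $Q$ is central, so it is trivial too. Thus $J=N$.
\end{proof}

We use two further standard facts. If $k$ is algebraically closed and $\ell \ne p$ is a prime, then $\ed_k((\bbZ/\ell)^r)=r$ (see \cite{BF} or \cite{KM}). By Springer's theorem, a quadratic form which becomes isotropic over a field extension of odd degree is already isotropic; this holds in every characteristic \cite[Corollary 18.5]{EKM}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We may assume that $k$ is algebraically closed, and we need only treat $A_n$.

\smallskip\noindent
{\bf Case $p=2$:} For $a,b \ge 2$ put
\[ G_{a,b}=(S_a \times S_b) \cap A_{a+b} . \]
This group surjects onto both $S_a$ and $S_b$. Suppose $m=3$ or $m \ge 5$. Then $S_3$ and $S_m$ have trivial centre and no non-trivial normal $2$-subgroup. Projecting to the two factors shows that the same holds for $G_{3,m}$.

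The surjection $S_4 \to S_3$ preserves signs. It therefore induces a surjection $G_{4,m} \to G_{3,m}$ whose kernel is a Klein four-group. By Proposition \ref{prop:step}(i),
\begin{equation}\label{eqn:step}
\ed_k(A_{m+4}) \ge \ed_k(G_{4,m}) \ge \ed_k(G_{3,m})+1 .
\end{equation}

Since $G_{3,3}$ contains $(\bbZ/3)^2$, taking $m=3$ gives
\[ \ed_k(A_7) \ge \ed_k(G_{4,3}) \ge 3 . \]
Since $G_{3,5}$ contains $G_{3,4} \simeq G_{4,3}$, taking $m=5$ gives $\ed_k(A_9) \ge 4$. For $m \ge 7$, we apply Proposition \ref{prop:step}(ii) to the subgroup $\bbZ/3 \times A_m$ of $G_{3,m}$. Together with (\ref{eqn:step}) this gives
\[ \ed_k(A_{m+4}) \ge \ed_k(A_m)+2 . \]
The bound follows by induction for all odd $n \ge 7$. For even $n \ge 8$ we use $A_{n-1} \subset A_n$, and for $n=6$ we use $(\bbZ/3)^2 \subset A_6$.

\smallskip\noindent
{\bf Case $p \ne 2$:} Write $n=4m+r$ with $0 \le r \le 3$. The subgroup $(A_4)^m$ of $A_n$ contains $(\bbZ/2)^{2m}$, so it has essential dimension at least $2m$. This suffices when $r \le 2$. When $r=3$, the group $A_n$ contains $\bbZ/3 \times (A_4)^m$. The second factor has trivial centre and no non-trivial normal subgroup of odd order. We apply Proposition \ref{prop:step}, using (i) if $p=3$ and (ii) otherwise, and obtain $\ed_k(A_n) \ge 2m+1$.
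\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The lower bounds are contained in (a). The classical isomorphism $A_8 \simeq \GL_4(\bbF_2)$ \cite{Atlas} gives a linear action of $A_8$ on $\bbA^4$ over $k$. The induced action on $\bbP^3$ is faithful, so
\[ \ed_k(A_7) \le \ed_k(A_8) \le 3 . \]

For $S_8$ we adapt to characteristic $2$ the use of Springer's theorem in \cite{ER}. Let $U$ be the space of vectors of even weight in $\bbF_2^8$, modulo $(1,\ldots,1)$. It has dimension $6$. Its non-zero elements correspond to the partitions of $\{1,\ldots,8\}$ into two non-empty sets of even size. Half the weight, taken modulo $2$, is a non-degenerate $S_8$-invariant quadratic form $q$ on $U$. Let $Y \subset \bbP(U \otimes k)$ be the $4$-dimensional quadric $q=0$.

Let $V$ be a faithful representation of $S_8$, and put $F=k(V)$ and $K=F^{S_8}$. By Galois descent, $q$ defines a quadratic form $q'$ on the $K$-vector space $(U \otimes F)^{S_8}$. For a subgroup $P$ of $S_8$, the extension of $q'$ to $F^P$ is the form $q$ on $(U \otimes F)^P$.

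The stabilizer of the isotropic vector $(1,1,1,1,0,0,0,0) \in U$ has index $35$ in $S_8$. Thus $q'$ becomes isotropic over an extension of degree $35$, and so it is isotropic over $K$. An isotropic vector defines an $S_8$-equivariant rational map $V \dashrightarrow Y$.

The closure of the image is a faithful $S_8$-variety. Otherwise $A_8$ would act trivially on it, and would preserve a line in $U \otimes \overline{k}$. Being perfect, $A_8$ would then fix a non-zero vector of $U \otimes \overline{k}$, and hence one of $U$. This is impossible, as $A_8$ preserves none of the partitions above. We conclude that $\ed_k(S_7) \le \ed_k(S_8) \le 4$.
\end{proof}

\subsection*{Prokhorov's threefolds in characteristic $2$}

Duncan's proof rules out two $A_7$-threefolds by showing that neither receives an equivariant rational map from a linear representation. One is $\bbP^3$. The other is the variety $X \subset \bbP^6$ where the elementary symmetric polynomials $e_1$, $e_2$ and $e_3$ vanish. In characteristic $2$ both receive such maps. We have seen this for $\bbP^3$, and there is an explicit map to $X$.

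As an $A_7$-module, $U$ is the hyperplane $e_1=0$ in $\bbF_2^7$. On it $q=e_2$, with polar form $b(y,z)=\sum y_iz_i$. Write $y^{(2)}$ for the image of $y$ under Frobenius. Then, on this hyperplane,
\[ b(y,y^{(2)})=\sum y_i^3=e_3(y) . \]
The isomorphisms $A_8 \simeq \Omega_6^+(2) \simeq \GL_4(\bbF_2)$ \cite{Atlas} identify $U$ with $\bigwedge^2\bbF_2^4$, the form $q$ with the Pl\"ucker form, and $b$ with the wedge product. For $x \in \bbA^4$, the vector $y=x \wedge x^{(2)}$ is decomposable and satisfies $y \wedge y^{(2)}=0$. Hence $x \mapsto x \wedge x^{(2)}$ is an $A_7$-equivariant rational map $\bbA^4 \dashrightarrow X$.

\end{document}
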